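\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{proba}{The normal extension problem}
\newtheorem*{probb}{The normal completion problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathfrak M}
\newcommand{\XX}{\mathfrak X}
\newcommand{\Sol}{\mathscr M}
\newcommand{\Can}{\mathscr N}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1}. {\em #2}.\par}

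\title[Normal extensions of formally normal operators]
{Normal extensions of formally normal operators: every Polish space occurs and no Borel criterion exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the normal extensions that an operator has in its own Hilbert space. For symmetric operators, von Neumann's theory decides their existence by comparing two indices and parametrizes them by a unitary group. We show that formally normal operators admit no such theory. A topological space is homeomorphic to the space of normal extensions of an operator in a separable Hilbert space if and only if it is Polish, and the operator can always be chosen formally normal, subnormal and $*$-cyclic. In particular, every finite number of normal extensions occurs. Having a normal extension is a complete analytic property, and having exactly one is complete coanalytic, so neither admits a Borel criterion. Parallel results hold for the N-extremal solutions of the moment problem in the plane and for the normal completions of a bounded operator given on a closed subspace. All of them follow from one Baire category construction of families of measures with equal moments.
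\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}
We study when an unbounded operator has a normal extension in the Hilbert space in which it acts, and what the set of these extensions can look like. A densely defined operator $N$ in a complex Hilbert space $\HH$ is \emph{formally normal} if $\DD(N)\subseteq\DD(N^*)$ and $\|Nf\|=\|N^*f\|$ for $f\in\DD(N)$. It is \emph{normal} if, in addition, $\DD(N)=\DD(N^*)$, and \emph{subnormal} if it has a normal extension in a possibly larger space. We write $\Ext(N)$ for the set of normal operators \emph{in $\HH$} that extend $N$. This set can be nonempty only if $N$ is formally normal.

Formally normal operators arise from the positivity tests for subnormality. If an operator $S$ with invariant domain satisfies the Halmos positivity condition, then it has a formally normal extension $N$ whose domain is spanned by the vectors $N^{*n}f$, $f\in\DD(S)$ (see \cite{SS89,Sz09}). For bounded $S$, the closure of $N$ is the minimal normal extension \cite{Bram}, and subnormality even follows once all the sequences $\{\|S^nf\|^2\}_{n=0}^\infty$ are Stieltjes moment sequences \cite{Lam76}. Both assertions fail for unbounded $S$. The failure of the second was traced in \cite{JJS12,BJJS17,BJJS26} down to composition operators on the simplest directed graphs. The examples in \cite{BJJS17,BJJS26} are built from the Krein and Friedrichs measures, that is, from the two extreme positive selfadjoint extensions of a Jacobi operator. They thus rest on the extension theory of \emph{symmetric} operators, which is complete: $\Ext(N)$ is nonempty exactly when the deficiency indices agree, and it is then parametrized by a unitary group. The failure of the first assertion calls for the corresponding theory of formally normal operators.

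\begin{proba}
Find a criterion for a formally normal operator $N$ to have a normal extension in its own Hilbert space, and describe the set $\Ext(N)$.
\end{proba}

The problem was studied by Kilpi \cite{Kil53}, Coddington \cite{Cod60,Cod73}, and Biriuk and Coddington \cite{BC64}. The necessary and sufficient conditions of \cite{Cod60,BC64} ask for the existence of a suitable splitting of a deficiency space. When this space is infinite-dimensional, they replace one existence question by another. Coddington \cite{Cod65} and Schm\"udgen \cite{Sch85} constructed formally normal operators that are not even subnormal.

The basic examples come from the moment problem in the plane. If $s$ is a nondegenerate moment functional on $\R^2=\C$, let $N_s$ be the operator of multiplication by $z$ on the polynomials in $z$ and $\bar z$, with the inner product $\langle p,q\rangle=s(p\bar q)$. It is formally normal and subnormal, its domain is invariant, and $1$ is a $*$-cyclic vector. Our first result determines the possible spaces of normal extensions. The terminology and the topologies are explained in Subsections~\ref{ss:mom}--\ref{ss:dst}.

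\begin{thm}\label{A}
For a topological space $Z$, the following are equivalent:
\begin{enumerate}
\item[(i)] $Z$ is Polish (possibly empty),
\item[(ii)] $Z$ is homeomorphic to $\Ext(N)$ for some densely defined operator $N$ in a separable Hilbert space,
\item[(iii)] $Z$ is homeomorphic to $\Ext(N_s)$ for some nondegenerate moment functional $s$ whose representing measures are all supported in $[1,\infty)^2$.
\end{enumerate}
\end{thm}

Thus a formally normal operator can have exactly two normal extensions, or exactly $n$, or a set of them homeomorphic to the irrationals. Our main result settles the existence part of the problem in the negative.

\begin{thm}\label{B}
Among the closed densely defined operators in $\ell^2$, those having a normal extension in $\ell^2$ form a complete analytic set, and those having exactly one form a complete coanalytic set. The reductions can be chosen with values in the class of formally normal subnormal operators. In particular, even on this class, neither property is equivalent to a Borel condition.
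\end{thm}

Borel conditions include everything that can be obtained from the matrix entries of an operator by countably many algebraic operations, limits and comparisons. Equality of deficiency indices, positivity of Hankel determinants and the Carleman condition are examples. On the other hand, a condition of the form ``there exists a subspace with a given Borel property'' defines an analytic set. Theorem~\ref{B} shows that the existential quantifier in criteria such as Coddington's cannot be removed.

A representing measure $\mu$ of $s$ is called \emph{canonical}, or \emph{N-extremal}, if the polynomials are dense in $L^2(\mu)$. We denote the set of these measures by $\Can(s)$. On the line, $\Can(s)$ is a point or a circle. For an indeterminate Stieltjes problem, its members supported in $[0,\infty)$ form an arc joining the Krein measure to the Friedrichs measure \cite{Simon98}. In the plane, Berg and Thill \cite{BT91} discovered that $\Can(s)$ may be empty. Zagorodnyuk \cite{Zag10,Zag25} described the canonical solutions for the strip and under Carleman-type conditions; see \cite{Fug83,PS08,Sch17} for further background. Without such assumptions the answer is as follows.

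\begin{thm}\label{Cthm}
\begin{enumerate}
\item[(i)] For every Polish space $Z$, the moment functionals $s$ for which $\Can(s)$ is homeomorphic to $Z$ are dense in the set of all moment functionals on $\R^2$.
\item[(ii)] The moment functionals with a canonical representing measure form a complete analytic set. Those with exactly one form a complete coanalytic set.
\end{enumerate}
\end{thm}

A second problem, which goes back to Halmos \cite{Hal84}, concerns bounded operators only. A \emph{suboperator} is a bounded operator $A$ from a closed subspace of $\HH$ into $\HH$. A \emph{normal completion} of $A$ is a bounded normal operator on $\HH$ that extends $A$.

\begin{probb}
Which suboperators have a normal completion?
\end{probb}

\begin{thm}\label{Dthm}
The contractive suboperators of $\ell^2$ that have a normal completion form a complete analytic set. Moreover, every Polish space is homeomorphic to the set of all normal completions of one such suboperator, equipped with the strong operator topology.
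\end{thm}

The four theorems are deduced from Theorem~\ref{main}. Its proof uses one feature of the plane. The zero set of a polynomial $Q$ can go to infinity in many directions, and then very few polynomials are dominated by $Q^2$. By duality, all high moments of a measure can be adjusted by distant masses that hardly change the integral of $Q^2$. This lets us add polynomials that certify density, or that exclude unwanted representing measures, while keeping a whole family of measures in one moment class. Adjusting moments by small distant masses is an old device (cf.\ \cite{Boas}). Theorem~\ref{A} is reminiscent of the theorem of Choquet and Haydon \cite{Hay75} that every Polish space is the extreme boundary of a simplex, but we do not use that result.

\subsection{Moment functionals}\label{ss:mom}
We identify $\C$ with $\R^2$ through $z=x_1+\mathrm ix_2$ and put $\jx=(1+|x|^2)^{1/2}$ and $\varDelta=[1,\infty)^2$. Throughout, $\varGamma$ stands for either $\R^2$ or $\varDelta$. Let $\PP$ be the space of real polynomials on $\R^2$, let $\PP_d$ consist of those of degree at most $d$, and let $\CC$ be the space of real continuous functions on $\R^2$ of at most polynomial growth. Measures are positive unless they are called signed.

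Let $\MM(\varGamma)$ be the set of Borel measures supported in $\varGamma$ that have finite moments of all orders. It carries the weakest topology in which $\mu\mapsto\int h\dd\mu$ is continuous for every $h\in\CC$. This space is Polish, because $\mu\mapsto\{\jx^k\mu\}_{k=0}^\infty$ embeds it as a closed subset of a countable power of the Polish space of finite measures on $\varGamma$ with the weak topology.

Linear functionals on $\PP$ are topologized by pointwise convergence. Such a functional $s$ is a \emph{moment functional} if the set
\[
\Sol(s)=\Big\{\mu\in\MM(\R^2)\colon \int p\dd\mu=s(p)\text{ for all }p\in\PP\Big\}
\]
of its \emph{representing measures} is nonempty. It is \emph{nondegenerate} if $s(p^2)>0$ for all nonzero $p\in\PP$. It is well known that $\Sol(s)$ is convex and compact in the weak$^*$ topology of $C_0(\R^2)^*$, and that on $\Sol(s)$ this topology agrees with that of $\MM(\R^2)$ (see \cite{Fug83,Sch17}). The reason is that each $h\in\CC$ can be approximated within $\varepsilon\jx^{2k}$ by compactly supported continuous functions, with $k$ independent of $\varepsilon$. We also have:
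\begin{equation}\label{extreme}
\text{every $\mu\in\Can(s)$ is an extreme point of $\Sol(s)$.}
\end{equation}
Indeed, if $\mu=\frac12(\mu_1+\mu_2)$ with $\mu_1,\mu_2\in\Sol(s)$, then $\mu_1=(1+g)\mu$, where $|g|\le1$ and $g\perp\PP$ in $L^2(\mu)$. Hence $g=0$.

We need a variant of Richter's quadrature theorem (cf.\ \cite[Chapter~1]{Sch17}).

\begin{lem}\label{quad}
Let $\mu\in\MM(\varGamma)$ have support $\varGamma$, let $U\subseteq\CC$ be a finite-dimensional space containing $1$, and let $E$ be a finite set. Then there are a measure $\nu$ with finite support in $\varGamma\setminus E$ and a function $e\colon\supp\nu\to\{-1,1\}$ such that
\[
\int h\dd\nu=\int h\dd\mu\quad\text{and}\quad\int he\dd\nu=0,\qquad h\in U.
\]
\end{lem}

\begin{proof}
Regard $U$ as a space of functions on $\varGamma$. Suppose that integration against $\mu$ does not lie in the convex cone in $U^*$ generated by the evaluations at points of $\varGamma\setminus E$. By separation, some nonzero $h\in U$ satisfies $h\ge0$ on $\varGamma\setminus E$ and $\int h\dd\mu\le0$. This contradicts $\supp\mu=\varGamma$. Hence a finitely supported measure $\nu_+$ on $\varGamma\setminus E$ agrees with $\mu$ on $U$. Repeat the argument with $E\cup\supp\nu_+$ in place of $E$ to get $\nu_-$. Put $\nu=\frac12(\nu_++\nu_-)$ and $e=\pm1$ on $\supp\nu_\pm$.
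\end{proof}

\subsection{Spaces of normal extensions}\label{ss:ext}
Let $\HH$ be separable and let $\zeta(z)=z(1+|z|^2)^{-1/2}$. By the spectral theorem, $M\mapsto B_M:=\zeta(M)$ is a bijection from the normal operators in $\HH$ onto the normal contractions $B$ for which $I-B^*B$ has dense range. We say that $M_n\to M$ if $B_{M_n}\to B_M$ and $B_{M_n}^*\to B_M^*$ strongly. For selfadjoint operators this is strong resolvent convergence.

The contractions form a Polish space in this strong$^*$ topology. Normality is a closed condition, and having dense range is a $G_\delta$ condition. So the normal operators in $\HH$ form a Polish space. Continuous functional calculus is strongly continuous on normal contractions. In particular, $\varphi(M)$ depends strongly continuously on $M$ for every $\varphi\in C_0(\C)$. The spectral theorem also gives
\begin{equation}\label{graph}
f\in\DD(M)\text{ and }Mf=g\iff B_Mf=(I-B_M^*B_M)^{1/2}g.
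\end{equation}
The right-hand side is a closed condition on $M$. Therefore
\begin{equation}\label{polish}
\text{$\Ext(N)$ is Polish for every operator $N$ in $\HH$.}
\end{equation}

Let $s$ be a nondegenerate moment functional, extended complex linearly. Let $\HH_s$ be the completion of $\C[z,\bar z]$ with respect to $\langle p,q\rangle=s(p\bar q)$, and let $N_sp=zp$ on $\C[z,\bar z]$. Then $N_s^*p=\bar zp$, so $N_s$ is formally normal. It is subnormal because $\HH_s\subseteq L^2(\mu)$ for $\mu\in\Sol(s)$. The bijection in the next proposition is standard.

\begin{prop}\label{corr}
Let $E_M$ denote the spectral measure of $M$. The map $M\mapsto\mu_M:=\langle E_M(\cdot)1,1\rangle$ is a homeomorphism of $\Ext(N_s)$ onto $\Can(s)$. Under the identification $\HH_s=L^2(\mu_M)$, the operator $M$ is multiplication by $z$.
\end{prop}

\begin{proof}
If $M\in\Ext(N_s)$, then $M^*\subseteq N_s^*$ and $\DD(M^*)=\DD(M)$, so $M^*p=\bar zp$ for all polynomials $p$. Hence $p(M)1=p$. Thus $\mu_M\in\Sol(s)$, and the isometry $L^2(\mu_M)\ni\varphi\mapsto\varphi(M)1\in\HH_s$ fixes all polynomials. It is therefore onto, $\mu_M$ is canonical, and $M$ corresponds to multiplication by $z$. Conversely, if $\mu\in\Can(s)$, then $\HH_s=L^2(\mu)$, and multiplication by $z$ is a normal extension $M$ with $\mu_M=\mu$.

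The map is continuous because $\int\varphi\dd\mu_M=\langle\varphi(M)1,1\rangle$ for $\varphi\in C_0(\C)$. For polynomials $p,q$ we have
\[
\langle B_Mp,q\rangle=\int\zeta p\bar q\dd\mu_M,\qquad\|B_Mp\|^2=\|B_M^*p\|^2=\int|\zeta p|^2\dd\mu_M.
\]
These integrals depend continuously on $\mu_M$, so the inverse map is continuous.
\end{proof}

\subsection{Analytic sets}\label{ss:dst}
A subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space, and \emph{coanalytic} if its complement is analytic. An analytic set $\mathcal A$ is \emph{complete} if every analytic subset of the Cantor set $2^{\mathbb N}$ is the preimage of $\mathcal A$ under a Borel map, called a \emph{reduction}. Complete coanalytic sets are defined likewise. Complete sets are not Borel. We use the following facts from \cite[4.14, 14.3 and 18.11]{Kec95}.
\begin{enumerate}
\item[(F1)] Every Polish space is homeomorphic to a $G_\delta$ subset of the Hilbert cube.
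\item[(F2)] Every analytic subset of $2^{\mathbb N}$ is the projection of a $G_\delta$ subset of $2^{\mathbb N}\times2^{\mathbb N}$.
\item[(F3)] If $R$ is a Borel subset of a product of two Polish spaces, then its projection is analytic, and the set of $x$ for which exactly one $y$ satisfies $(x,y)\in R$ is coanalytic.
\end{enumerate}

We identify a closed operator in $\ell^2$ with the orthogonal projection $\varPi$ of $\ell^2\oplus\ell^2$ onto its graph, and use the strong operator topology. Let $P_1,P_2\colon\ell^2\oplus\ell^2\to\ell^2$ be the coordinate maps. A projection $\varPi$ comes from a closed densely defined operator exactly when $P_1\varPi$ and $P_2(I-\varPi)$ have dense ranges. So these operators form a Polish space. A contractive suboperator $A$ is identified with the pair $(P,AP)$, where $P$ is the orthogonal projection onto its domain. These pairs also form a Polish space in the strong operator topology.

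\subsection{AI Disclosure}
The results and the text of this paper were produced by an AI system.

\section{Canonical solutions of the planar moment problem}

\subsection{Adjusting moments by distant masses}
Let $d\ge1$. We call $Q\in\PP$ \emph{$d$-admissible} if its degree $m$ exceeds $d$ and its leading form is a multiple of $\prod_{j=1}^m(x_2-\theta_jx_1)$, where $\theta_1,\dots,\theta_m$ are distinct positive numbers. Such polynomials are plentiful.

\begin{lem}\label{interp}
Let $F$ be continuous on $\R^2$, let $E$ be finite, let $K$ be compact, and let $\varepsilon>0$. Then some $d$-admissible $Q$ satisfies $Q=F$ on $E$ and $|Q-F|<\varepsilon$ on $K$.
\end{lem}

\begin{proof}
The Weierstrass theorem and Lagrange interpolation give $p\in\PP$ with both properties. Choose $m$ lines with distinct positive slopes whose union contains $E$, where $m>\max\{d,\deg p\}$. Let $L$ be the product of their affine equations. Then $Q=p+\eta L$ works for small $\eta>0$.
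\end{proof}

The next lemma is where the second dimension is used.

\begin{lem}\label{growth}
Let $Q$ be $d$-admissible, let $u=|Q|+\jx^d$, and let $\varOmega$ be the complement in $\varGamma$ of a closed disc. Let $q\in\PP$.
\begin{enumerate}
\item[(i)] If $q/u$ is bounded on $\varOmega$, then $q\in\PP_d+\R Q$.
\item[(ii)] If $q/u^2$ is bounded on $\varOmega$, then $q\in\PP_{2d}+Q\PP_d+\R Q^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\widehat p$ for the leading form of $p$, and let $m=\deg Q$. Fix $b\in\{0,1\}$. As $R\to\infty$, the functions $\theta\mapsto R^{-m}(Q(R,R\theta)-bR^d)$ converge locally uniformly to $\widehat Q(1,\theta)$, which changes sign at each $\theta_j$. Hence, for large $R$, there are points $x^b_j(R)\in\varOmega$ with
\[
Q(x_j^b(R))=bR^d\quad\text{and}\quad R^{-1}x_j^b(R)\to(1,\theta_j),\qquad j=1,\dots,m.
\]
Suppose that $\deg p>n$ and $p(x^b_j(R))=O(R^n)$ for all $j$. Then $\widehat p(1,\theta_j)=0$ for all $j$. Thus
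\begin{equation}\label{divide}
\deg p>n\text{ and }p(x^b_j(R))=O(R^n)\text{ for all }j\implies\widehat Q\text{ divides }\widehat p.
\end{equation}

Let $q/u^k$ be bounded on $\varOmega$, where $k\in\{1,2\}$. Since $q(R,R\theta)=O(R^{km})$ for every $\theta>0$, we have $\deg q\le km$. Also $q(x_j^b(R))=O(R^{kd})$. By \eqref{divide} with $b=0$, as long as the degree exceeds $kd$ we can lower it by subtracting a multiple of $Q$, and this does not change the values at the points $x_j^0(R)$. Hence
\[
q=q_0+Qq_1,\qquad q_0\in\PP_{kd},\quad q_1\in\PP_{(k-1)m}.
\]
This proves (i). If $k=2$, then $q_1(x_j^1(R))=O(R^d)$. By \eqref{divide}, there is $c\in\R$ such that $q_2=q_1-cQ$ has degree less than $m$. Since $q_2(x_j^1(R))=O(R^d)$ too, \eqref{divide} forces $q_2\in\PP_d$.
\end{proof}

\begin{lem}\label{dual}
Let $\varOmega\subseteq\R^2$ have nonempty interior, and let $w\colon\varOmega\to(0,\infty)$. Let $\lambda$ be a linear functional on $\PP_n$ that vanishes on every $q$ for which $q/w$ is bounded on $\varOmega$. Then, for every $\eta>0$, there is a signed measure $\tau$ with finite support in $\varOmega$ such that
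\[
\int w\dd|\tau|<\eta\quad\text{and}\quad\int q\dd\tau=\lambda(q),\qquad q\in\PP_n.
\]
\end{lem}

\begin{proof}
Let $W\subseteq\PP_n^*$ be the absolutely convex hull of the functionals $q\mapsto q(x)/w(x)$, $x\in\varOmega$. It spans $\PP_n^*$, so $0$ is an interior point of $W$ and $\overline W\subseteq2W$. The polar of $W$ consists of all $q$ with $|q|\le w$ on $\varOmega$, and $\lambda$ vanishes on it. By the bipolar theorem, $\R\lambda\subseteq\overline W\subseteq 2W$. Hence $\lambda\in\frac\eta2W$, which is the assertion.
\end{proof}

\subsection{Enlarging finite systems of measures}
Let $A=I\times J$ be a nonempty finite set. A \emph{system of order $d$} is a family $(\nu_a,g_a)_{a\in A}$, where $\nu_a$ is a finitely supported measure on $\varGamma$ and $g_a$ is a real function on $\supp\nu_a$, such that
\begin{enumerate}
\item[(S1)] $\int p\dd\nu_{i,j}$ does not depend on $j$, for all $i\in I$ and $p\in\PP_{2d}$,
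\item[(S2)] $\int pg_a\dd\nu_a=0$ for all $a\in A$ and $p\in\PP_d$.
\end{enumerate}
The \emph{support} of the system is $\bigcup_a\supp\nu_a$. An \emph{enlargement} is obtained by adding to each $\nu_a$ a measure $\omega_a\in\MM(\varGamma)$ that gives no mass to the support of the system, and extending $g_a$ to a member of $L^2(\nu_a+\omega_a)$, again denoted by $g_a$. An enlargement is \emph{complete} if it satisfies (S1) and (S2) for all $p\in\PP$.

A $d$-admissible polynomial $Q$ is \emph{balanced} for a system of order $d$ if
\begin{itemize}
\item the integrals $\int Q^2\dd\nu_{i,j}$ and $\int Qp\dd\nu_{i,j}$, $p\in\PP_d$, do not depend on $j$,
\item $\int Qg_a\dd\nu_a=0$ for all $a\in A$.
\end{itemize}
In particular, every $d$-admissible polynomial that vanishes on the support of the system is balanced.

\begin{lem}\label{enlarge}
Let $Q$ be balanced for a system of order $d$, let $u=|Q|+\jx^d$, and let $\eta>0$. Consider the condition
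\begin{equation}\label{small}
\int(u^2+g_a^2)\dd\omega_a<\eta,\qquad a\in A.
\end{equation}
\begin{enumerate}
\item[(i)] For every $D\ge d$ and every compact set $K$, there is an enlargement that is a system of order $D$, satisfies \eqref{small}, and has $\omega_a(K)=0$ for all $a$.
\item[(ii)] There is a complete enlargement satisfying \eqref{small}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\varOmega$ be the complement in $\varGamma$ of a closed disc containing $K$ and the support of the system. Fix $j_0\in J$ and $\eta'>0$, and let $a=(i,j)$. The signed measure $g_a\nu_a$ annihilates $\PP_d+\R Q$, and $\nu_{i,j_0}-\nu_a$ annihilates $\PP_{2d}+Q\PP_d+\R Q^2$. By Lemmas~\ref{growth} and~\ref{dual}, there are signed measures $\tau_a$ and $\kappa_a$ with finite supports in $\varOmega$ such that
\begin{align*}
&g_a\nu_a+\tau_a\text{ annihilates }\PP_D,&&\int u\dd|\tau_a|<\eta',\\
&\nu_a+\kappa_a-\nu_{i,j_0}\text{ annihilates }\PP_{2D},&&\int u^2\dd|\kappa_a|<\eta'.
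\end{align*}
Put
\[
\omega_a=\kappa_a+\sum_{b\in A}\big(|\kappa_b|+u^{-1}|\tau_b|\big).
\]
Then $\omega_a\ge u^{-1}|\tau_a|$. Extend $g_a$ to $\supp\omega_a$ so that $g_a\omega_a=\tau_a$; then $|g_a|\le u$ there. The sum over $b$ does not depend on $a$, so we obtain a system of order $D$. Moreover,
\[
\int g_a^2\dd\omega_a=\int|g_a|\dd|\tau_a|<\eta'\quad\text{and}\quad\int u^2\dd\omega_a<(2\operatorname{card}A+1)\eta'.
\]
This gives \eqref{small} for small $\eta'$.

(ii) Let $m=\deg Q$. First apply (i) with $D=m$ and with $\eta/2$ in place of $\eta$. Then, for $n=m,m+1,\dots$, pass from order $n$ to order $n+1$ by applying (i) to an $n$-admissible polynomial that vanishes on the current support. Such a polynomial exists by Lemma~\ref{interp}. The measures $\omega_a^{(n)}$ added at this stage can be chosen so that
\[
\int\big(\jx^{2n}+g_a^2\big)\dd\omega_a^{(n)}<2^{-n}\eta'.
\]
Let $\omega_a$ be the sum of all the measures added to $\nu_a$. It has finite moments, and $g_a\in L^2(\nu_a+\omega_a)$. Since $u=O(\jx^m)$, condition \eqref{small} holds if $\eta'$ is small. For each $p\in\PP$, conditions (S1) and (S2) hold from some stage on. By dominated convergence they hold in the limit.
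\end{proof}

\subsection{Families of measures with equal moments}
We can now prove the result on which the paper rests. The parameter $t$ is needed only for the completeness assertions.

\begin{thm}\label{main}
Let $T$ and $Y$ be nonempty compact metric spaces, let $G\subseteq T\times Y$ be a $G_\delta$ set, and let $\mathcal U\subseteq\MM(\varGamma)$ be nonempty and open. Then there is a continuous map $T\times Y\ni(t,y)\mapsto\mu_{t,y}\in\mathcal U$ such that, for every $t\in T$:
\begin{enumerate}
\item[(i)] the measures $\mu_{t,y}$, $y\in Y$, are pairwise distinct and represent one nondegenerate moment functional $s_t$,
\item[(ii)] $\Sol(s_t)$ is the closed convex hull of $\{\mu_{t,y}\colon y\in Y\}$; in particular, all its members are supported in $\varGamma$,
\item[(iii)] $\PP$ is dense in $L^2(\mu_{t,y})$ if and only if $(t,y)\in G$,
\item[(iv)] $y\mapsto\mu_{t,y}$ is a homeomorphism of $G_t=\{y\colon(t,y)\in G\}$ onto $\Can(s_t)$.
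\end{enumerate}
\end{thm}

\begin{proof}
Put $X=T\times Y$. We divide the proof into seven steps.

\step{1}{A complete metric space of families}
Write $X\setminus G$ as an increasing union of closed sets $X^1,X^2,\dots$. Let $\psi(\xi)=1/n$ if $n$ is the least index with $\xi\in X^n$, and let $\psi=0$ on $G$. Then $\psi\colon X\to[0,1]$ is upper semicontinuous and vanishes exactly on $G$.

Fix a countable set $\FF$ of compactly supported real continuous functions that is dense in $C_0(\R^2)$. Let $\VV$ be the linear span of the restrictions to $\varGamma$ of the members of $\PP\cup\FF$. Let $\XX$ be the set of pairs $(\mu,\sigma)$ with the following properties. The map $\mu\colon X\to\MM(\varGamma)$ is continuous, $\sigma=\{\sigma_\xi\}_{\xi\in X}$ is a family of linear functionals on $\VV$ with $\xi\mapsto\sigma_\xi(v)$ continuous for each $v$, and
\begin{enumerate}
\item[(X1)] $s_t(p):=\int p\dd\mu_{t,y}$ does not depend on $y$, for all $t\in T$ and $p\in\PP$,
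\item[(X2)] $\sigma_\xi$ vanishes on $\PP$, for all $\xi\in X$,
\item[(X3)] $\psi(\xi)\,\sigma_\xi(v)^2\le\int v^2\dd\mu_\xi$ for all $\xi\in X$ and $v\in\VV$.
\end{enumerate}
The functional $\sigma_\xi$ will obstruct the density of polynomials when $\psi(\xi)>0$.

We give $\XX$ the topology of uniform convergence on $X$ of each of the functions $\xi\mapsto\int h\dd\mu_\xi$, $h\in\CC$, and $\xi\mapsto\sigma_\xi(v)$, $v\in\VV$. Since $\VV$ has a countable basis, $\XX$ is a closed subset of $C(X,\MM(\varGamma))\times C(X)^{\mathbb N}$, where the factors carry the compact-open topology. Hence $\XX$ is Polish.

Let $\XX_0$ consist of the pairs with $\mu_\xi\in\mathcal U$ and $\sigma_\xi\ne0$ for all $\xi$. It is open because $X$ is compact. To see that it is nonempty, take $\mu^0\in\mathcal U$ and two distinct measures $\rho_1,\rho_2\in\MM(\varGamma)$ with equal moments. These are obtained by placing an indeterminate Stieltjes problem on a ray in $\varDelta$. The constant family
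\[
\mu_\xi=\mu^0+\eta(\rho_1+\rho_2),\qquad\sigma_\xi(v)=\eta'\int v\dd(\rho_1-\rho_2)
\]
belongs to $\XX_0$ if first $\eta>0$ and then $\eta'>0$ are small enough.

\step{2}{Four open conditions}
Let $n\ge1$, $\varepsilon>0$, $f\in\FF$ and $0<\delta\le1$, and let $L$ be a compact subset of the open set $\{\psi<\delta\}$. Consider the following conditions on $(\mu,\sigma)\in\XX$.
\begin{enumerate}
\item[(A)] $s_t(p^2)>0$ for all $t\in T$ and all nonzero $p\in\PP_n$.
\item[(B)] $\mu_{t,y}\ne\mu_{t,y'}$ whenever $t\in T$ and $\dist(y,y')\ge\varepsilon$.
\item[(C)] There is $P\in\PP$ such that $P\ge f$ on $\R^2$ and
\[
s_t(P)<\max_{y\in Y}\int f\dd\mu_{t,y}+4\varepsilon,\qquad t\in T.
\]
\item[(D)] $\inf_{p\in\PP}\|f-p\|_{L^2(\mu_\xi)}<2\sqrt\delta\,|\sigma_\xi(f)|+4\varepsilon$ for all $\xi\in L$.
\end{enumerate}
By compactness, each condition defines an open subset of $\XX$. For (D), note that the infimum is upper semicontinuous jointly in $\xi$ and $\mu$. We show in Steps 3--6 that these sets are dense.

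\step{3}{A method of approximation}
Let $\rho\in\MM(\varGamma)$ have support $\varGamma$. If $(\mu,\sigma)\in\XX$ and $0<\eta<1$, then $(\mu+\eta\rho,(1-\eta)\sigma)$ belongs to $\XX$ and satisfies (A). It tends to $(\mu,\sigma)$ as $\eta\to0$. So (A) is dense. For the other conditions it suffices to approximate a pair such that, for some $\theta<1$,
\begin{equation}\label{slack}
\supp\mu_\xi=\varGamma\quad\text{and}\quad\psi(\xi)\,\sigma_\xi(v)^2\le\theta\int v^2\dd\mu_\xi,\qquad\xi\in X,\ v\in\VV.
\end{equation}
Fix such a pair and a neighbourhood $\mathcal W$ of it. We may assume that $\mathcal W$ consists of all $(\mu',\sigma')\in\XX$ with
\begin{equation}\label{nbhd}
\Big|\int h\dd\mu'_\xi-\int h\dd\mu_\xi\Big|<\gamma\quad\text{and}\quad|\sigma'_\xi(v)-\sigma_\xi(v)|<\gamma
\end{equation}
for all $\xi\in X$, $h\in H_1$ and $v\in H_2$. Here $0<\gamma\le\varepsilon$, and $H_1\subseteq\CC$ and $H_2\subseteq\VV$ are finite sets containing $f$. Choose $d\ge1$ such that all members of $H_1\cup H_2$ are $O(\jx^d)$, and let $V\subseteq\VV$ be spanned by $\PP_d$ and $H_2$.

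By \eqref{slack}, $L^2(\mu_\xi)$ induces an inner product on $V$, and it depends continuously on $\xi$. Hence there is a unique $r_\xi\in V$ with
\[
\int vr_\xi\dd\mu_\xi=\sigma_\xi(v),\qquad v\in V,
\]
and $\beta(\xi):=\int r_\xi^2\dd\mu_\xi$ is continuous. Taking $v=r_\xi$ in \eqref{slack} gives $\psi\beta\le\theta$.

Choose finite continuous partitions of unity $\{\chi_i\}_{i\in I}$ on $T$ and $\{\varphi_j\}_{j\in J}$ on $Y$, with nonempty closed supports of diameter less than a number that we call the \emph{mesh}. Pick $t_i\in\supp\chi_i$ and $y_j\in\supp\varphi_j$. For $a=(i,j)\in A=I\times J$, put
\begin{gather*}
\xi_a=(t_i,y_j),\qquad X_a=\supp\chi_i\times\supp\varphi_j,\\
\pi_a(t,y)=\chi_i(t)\varphi_j(y),\qquad\psi_a=\max_{X_a}\psi.
\end{gather*}
We take the mesh so small that $\beta$ oscillates by less than $1-\theta$ on each $X_a$, and each of the functions $\xi\mapsto\int h\dd\mu_\xi$, $h\in H_1$, and $\xi\mapsto\sigma_\xi(v)$, $v\in H_2$, oscillates by less than $\gamma/2$ there. Since $\psi\le1$, we then have $\psi_a\beta(\xi_a)<1$. Further restrictions on the mesh will be imposed later.

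Let functions $F_a\in\CC$ be given; they matter only in Step 5. Applying Lemma~\ref{quad} successively to the measures $\mu_{\xi_a}$, we obtain measures $\nu_a$ with pairwise disjoint finite supports, and signs $e_a$, such that
\begin{equation}\label{exact}
\int h\dd\nu_a=\int h\dd\mu_{\xi_a}\quad\text{and}\quad\int he_a\dd\nu_a=0
\end{equation}
whenever $h\in H_1$ or $h$ is a product of two members of $V+\R F_a$. On $\supp\nu_a$, put $g_a=r_{\xi_a}+b_ae_a$, where the number $b_a\ge0$ is subject only to
\begin{equation}\label{room}
\psi_a\int g_a^2\dd\nu_a<1.
\end{equation}
By \eqref{exact},
\begin{equation}\label{ga}
\int g_a^2\dd\nu_a=\beta(\xi_a)+b_a^2\,\nu_a(\varGamma),\qquad\int vg_a\dd\nu_a=\sigma_{\xi_a}(v),\quad v\in V.
\end{equation}
In particular, $b_a=0$ is allowed. By (X1), (X2), \eqref{exact} and \eqref{ga}, the family $(\nu_a,g_a)_{a\in A}$ is a system of order $d$.

Given a complete enlargement of this system, define
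\begin{equation}\label{new}
\mu'_\xi=\sum_{a}\pi_a(\xi)(\nu_a+\omega_a),\qquad\sigma'_\xi(v)=\sum_a\pi_a(\xi)\int vg_a\dd(\nu_a+\omega_a).
\end{equation}
We claim that $(\mu',\sigma')\in\mathcal W$ if all the integrals $\int(\jx^{2d}+g_a^2)\dd\omega_a$ are small enough. Conditions (X1) and (X2) follow from (S1) and (S2). For small enlargements, \eqref{room} remains true with $\nu_a+\omega_a$ in place of $\nu_a$. Also $\psi(\xi)\le\psi_a$ whenever $\pi_a(\xi)>0$. By the Cauchy--Schwarz inequality,
\[
\psi(\xi)\,\sigma'_\xi(v)^2\le\int v^2\dd\mu'_\xi\cdot\sum_a\pi_a(\xi)\,\psi_a\int g_a^2\dd(\nu_a+\omega_a)\le\int v^2\dd\mu'_\xi,
\]
which is (X3). Finally, \eqref{nbhd} follows from \eqref{exact}, \eqref{ga} and the choice of the mesh, because $|h|$ and $|vg_a|$ are bounded by a constant multiple of $\jx^{2d}+g_a^2$ for $h\in H_1$ and $v\in H_2$.

\step{4}{Density of condition {\rm(B)}}
Take the mesh less than $\varepsilon$, and take $F_a=0$ and $b_a=0$. Apply Lemma~\ref{enlarge}(ii) to a $d$-admissible polynomial vanishing on the support of the system. This gives a pair \eqref{new} in $\mathcal W$. Let $\dist(y,y')\ge\varepsilon$, and choose $a$ with $\pi_a(t,y)>0$. Then $\pi_a(t,y')=0$. So $\mu'_{t,y}$ gives positive mass to $\supp\nu_a$, while $\mu'_{t,y'}$ gives it none.

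\step{5}{Density of condition {\rm(C)}}
Put $c=\|f\|_\infty+1$. Choose $R>0$ such that $K=\{|x|\le R\}$ contains the support of $f$ and
\[
cR^{-2}\int|x|^2\dd\mu_\xi<\varepsilon,\qquad\xi\in X.
\]
The function $\varPhi(t)=\max_y\int f\dd\mu_{t,y}$ is continuous. Take the mesh so small that $\varPhi$ oscillates by less than $\varepsilon$ on each $\supp\chi_i$. For $a=(i,j)$, choose $c_a>c$ with
\[
\int(f+c_a)\dd\mu_{\xi_a}=\varPhi(t_i)+\varepsilon+c\,s_{t_i}(1),
\]
and put $F_a=\sqrt{f+c_a}$ and $b_a=0$.

The supports of the $\nu_a$ are disjoint, so Lemma~\ref{interp} gives a $d$-admissible $Q_1$ equal to $e_aF_a$ on $\supp\nu_a$ for every $a$. By \eqref{exact}, $Q_1$ is orthogonal to $V$ in $L^2(\nu_a)$, and
\begin{equation}\label{Qone}
\int Q_1^2\dd\nu_a=\varPhi(t_i)+\varepsilon+c\,s_{t_i}(1).
\end{equation}
Thus $Q_1$ is balanced. The compact set $K_1=\{x\in K\colon Q_1(x)^2\le f(x)+c\}$ is disjoint from the support of the system.

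By Lemma~\ref{enlarge}(i), enlarge the system to one of order $D=\deg Q_1$ without adding mass to $K$. The new support is still disjoint from $K_1$. By Lemma~\ref{interp}, some $D$-admissible $Q_2$ vanishes on the new support and satisfies $Q_2^2\ge2c$ on $K_1$. Apply Lemma~\ref{enlarge}(ii) to $Q_2$, and let $\omega_a$ be the total measure added to $\nu_a$ in the two enlargements. Since $Q_2$ vanishes on the masses added first, and $Q_1=O(\jx^D)$, the integrals
\[
\int\big(\jx^{2d}+Q_1^2+Q_2^2+g_a^2\big)\dd\omega_a
\]
can be made as small as we wish. In particular, we may assume that the pair \eqref{new} lies in $\mathcal W$.

Put
\[
P=Q_1^2+Q_2^2-c+cR^{-2}|x|^2.
\]
On $K$ we have $Q_1^2+Q_2^2\ge f+c$, and off $K$ we have $P\ge0=f$. So $P\ge f$ everywhere. By \eqref{exact} and \eqref{Qone}, $\int P\dd\nu_a<\varPhi(t_i)+2\varepsilon$, with a margin that does not depend on $Q_2$. For small enlargements the same bound therefore holds for $\nu_a+\omega_a$. Using \eqref{nbhd} with $h=f$, we get
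\[
\int P\dd\mu'_{t,y}<\varPhi(t)+3\varepsilon<\max_{y'\in Y}\int f\dd\mu'_{t,y'}+4\varepsilon,\qquad(t,y)\in X.
\]
Hence $(\mu',\sigma')$ satisfies (C).

\step{6}{Density of condition {\rm(D)}}
Let $p_\xi$ be the orthogonal projection of $f$ onto $\PP_d$ in $L^2(\mu_\xi)$, and let $c_\xi=\|f-p_\xi\|_{L^2(\mu_\xi)}$. Both depend continuously on $\xi$. Call $a$ \emph{relevant} if $X_a$ meets $L$. Take the mesh so small that $\psi_a<\delta$ for all relevant $a$, and
\begin{equation}\label{osc}
\|p_\xi-p_{\xi_a}\|_{L^2(\mu_{\xi_a})}+|c_\xi-c_{\xi_a}|+2|\sigma_\xi(f)-\sigma_{\xi_a}(f)|<\varepsilon,\qquad\xi\in X_a,\ a\in A.
\end{equation}
Take $F_a=0$, and write $\|\cdot\|_a$ for the norm of $L^2(\nu_a)$. For relevant $a$, use \eqref{ga} to choose $b_a$ so that
\[
\|g_a\|_a^2=\max\{\beta(\xi_a),1/\delta\}.
\]
Then \eqref{room} holds. For the other indices put $b_a=0$.

In $L^2(\nu_a)$, the space $e_a\PP_d$ is orthogonal to $\PP_d$ and has dimension at least $3$. So there are unit vectors orthogonal to $\PP_d+\R g_a$. If $a$ is not relevant, let $q_a$ be any of them. Suppose that $a$ is relevant. By \eqref{exact} and \eqref{ga}, the function $f-p_{\xi_a}$ is orthogonal to $\PP_d$, has norm $c_{\xi_a}$, and has inner product $\sigma_{\xi_a}(f)$ with $g_a$. Its component along $g_a$ therefore has norm
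\[
\alpha_a=\frac{|\sigma_{\xi_a}(f)|}{\|g_a\|_a}\le\sqrt\delta\,|\sigma_{\xi_a}(f)|.
\]
The remaining component can be written as $c'q_a$, where $c'\ge0$ and $q_a$ is a unit vector orthogonal to $\PP_d+\R g_a$. Since $|c_{\xi_a}-c'|\le\alpha_a$, we get
\begin{equation}\label{approx}
\|f-p_{\xi_a}-c_{\xi_a}q_a\|_a\le2\sqrt\delta\,|\sigma_{\xi_a}(f)|.
\end{equation}

By Lemma~\ref{interp}, some $d$-admissible $Q$ equals $q_a$ on $\supp\nu_a$ for every $a$. It is balanced, because each $q_a$ is a unit vector orthogonal to $\PP_d+\R g_a$. By \eqref{exact}, \eqref{osc} and \eqref{approx},
\[
\|f-p_\xi-c_\xi Q\|_a\le2\sqrt\delta\,|\sigma_\xi(f)|+\varepsilon,\qquad\xi\in L\cap X_a.
\]
Moreover, $|f-p_\xi-c_\xi Q|$ is bounded by a constant multiple of $u=|Q|+\jx^d$, uniformly in $\xi$. Apply Lemma~\ref{enlarge}(ii) to $Q$ with small $\eta$. Then the pair \eqref{new} lies in $\mathcal W$, and the last estimate holds in $L^2(\nu_a+\omega_a)$ with $2\varepsilon$ in place of $\varepsilon$. Square it, average with the weights $\pi_a(\xi)$, and use \eqref{nbhd} with $v=f$. This yields
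\[
\|f-p_\xi-c_\xi Q\|_{L^2(\mu'_\xi)}\le2\sqrt\delta\,|\sigma_\xi(f)|+2\varepsilon<2\sqrt\delta\,|\sigma'_\xi(f)|+4\varepsilon,\qquad\xi\in L.
\]
Hence $(\mu',\sigma')$ satisfies (D).

\step{7}{Conclusion}
Let $n$, $1/\varepsilon$ and $1/\delta$ run through the positive integers, and let $f$ run through $\FF$. For each $\delta$, let $L$ run through countably many compact sets with union $\{\psi<\delta\}$. By the Baire category theorem, some $(\mu,\sigma)\in\XX_0$ satisfies all the resulting conditions. Assertion (i) follows from (X1), (A) and (B).

Let $\nu\in\Sol(s_t)$. By (C), $\int f\dd\nu\le\max_y\int f\dd\mu_{t,y}$ for all $f\in\FF$, and hence for all real $f\in C_0(\R^2)$. By the Hahn--Banach theorem, $\nu$ lies in the weak$^*$ closed convex hull of the measures $\mu_{t,y}$. Since $\Sol(s_t)$ is convex and compact, this proves (ii).

If $\xi\in G$, then $\psi(\xi)<\delta$ for every $\delta$. Letting $\delta$ and $\varepsilon$ tend to $0$ in (D), we see that $\FF$ lies in the closure of $\PP$ in $L^2(\mu_\xi)$. So $\PP$ is dense. If $\xi\notin G$, choose $v\in\VV$ with $\sigma_\xi(v)\neq0$. By (X2) and (X3),
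\[
\int(v-p)^2\dd\mu_\xi\ge\psi(\xi)\,\sigma_\xi(v)^2>0,\qquad p\in\PP,
\]
so $\PP$ is not dense. This proves (iii).

By (i), the map $y\mapsto\mu_{t,y}$ is a homeomorphism of $Y$ onto a compact set. By (ii) and Milman's theorem \cite[Proposition~1.5]{Phe01}, this set contains all extreme points of $\Sol(s_t)$. By \eqref{extreme}, it contains $\Can(s_t)$. Now (iv) follows from (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
(i) By (F1), we may regard $Z$ as a $G_\delta$ subset of the Hilbert cube $Y$. Apply Theorem~\ref{main} with $\varGamma=\R^2$, with $T$ a single point, and with $G=T\times Z$. For $\mathcal U$ take the measures whose moment functionals lie in a prescribed open neighbourhood of a given moment functional.

(ii) A measure $\mu$ is canonical exactly when, for all $f\in\FF$ and $n\ge1$, some $p\in\PP$ satisfies $\int(f-p)^2\dd\mu<1/n$. Hence $\{(s,\mu)\colon\mu\in\Can(s)\}$ is a $G_\delta$ set. By (F3), the first set in (ii) is analytic and the second is coanalytic.

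Let $\mathcal A\subseteq2^{\mathbb N}$ be analytic, and let $G$ be as in (F2). Theorem~\ref{main} with $T=Y=2^{\mathbb N}$ and $\varGamma=\varDelta$ gives a continuous map $t\mapsto s_t$ such that
\begin{equation}\label{red1}
\Can(s_t)\ne\varnothing\iff t\in\mathcal A.
\end{equation}
Now add an isolated point $y_*$ to $Y$, and add $T\times\{y_*\}$ to $G$. Theorem~\ref{main} gives another continuous map $t\mapsto s_t$, for which
\begin{equation}\label{red2}
\Can(s_t)\text{ is a singleton}\iff t\notin\mathcal A.
\end{equation}
This proves completeness.
\end{proof}

\section{A negative solution to the normal extension problem}

\begin{proof}[Proof of Theorem~\ref{A}]
The implication (iii)$\Rightarrow$(ii) is obvious, and (ii)$\Rightarrow$(i) is \eqref{polish}. To prove (i)$\Rightarrow$(iii), embed $Z$ in the Hilbert cube $Y$ as a $G_\delta$ set. Apply Theorem~\ref{main} with $\varGamma=\varDelta$, with $T$ a single point, and with $G=T\times Z$. Then use Proposition~\ref{corr}.
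\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By \eqref{graph}, a normal operator $M$ extends the operator with graph projection $\varPi$ if and only if
\[
B_MP_1\varPi=(I-B_M^*B_M)^{1/2}P_2\varPi.
\]
This is a closed condition on $(\varPi,M)$. By (F3), the first set in the theorem is analytic and the second is coanalytic.

Let $t\mapsto s_t$ be one of the maps in \eqref{red1} and \eqref{red2}. Each $s_t$ is nondegenerate. Applying the Gram--Schmidt process to the monomials $z^k\bar z^l$ in a fixed order, we identify $\HH_{s_t}$ with $\ell^2$. Each polynomial $p$ then becomes a vector $p(t)\in\ell^2$ that depends continuously on $t$. The orthogonal projection onto the space
\[
\{(p(t),(zp)(t))\colon p\in\C[z,\bar z],\ \deg p\le n\},
\]
whose dimension does not depend on $t$, is continuous in $t$. As $n\to\infty$, these projections converge strongly to the graph projection of $\overline{N_{s_t}}$. Hence $t\mapsto\overline{N_{s_t}}$ is a Borel map. Its values are formally normal and subnormal. By Proposition~\ref{corr}, $\Ext(\overline{N_{s_t}})=\Ext(N_{s_t})$ is homeomorphic to $\Can(s_t)$. So \eqref{red1} and \eqref{red2} give the required reductions.

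Finally, if a Borel condition were equivalent to either property on the class of formally normal subnormal operators, then every analytic subset of $2^{\mathbb N}$ would be Borel. This is false.
\end{proof}

\begin{remark}
The results also apply to cyclic subnormal operators. Let $S_s$ be the restriction of $N_s$ to $\C[z]$, regarded as an operator in the closure $\HH$ of $\C[z]$. Consider the normal extensions $M$ of $S_s$, in spaces $\mathcal K\supseteq\HH$, for which the vectors $M^{*n}f$, $f\in\C[z]$, $n\ge0$, span a dense subspace of $\mathcal K$. A bounded subnormal operator has exactly one such extension, up to a unitary equivalence fixing $\HH$.

For $S_s$, the equivalence classes correspond bijectively to $\Ext(N_s)$. Indeed, $p\mapsto p(M)1$ extends to a unitary map $\HH_s\to\mathcal K$ that fixes $\HH$ and carries a member of $\Ext(N_s)$ to $M$. A unitary operator on $\HH_s$ that fixes $\HH$ and intertwines two members of $\Ext(N_s)$ fixes all polynomials, so it is the identity. Thus the number of classes can be any of $0,1,2,\dots,\aleph_0,2^{\aleph_0}$, and no Borel condition on the numbers $\langle S_s^k1,S_s^l1\rangle$ decides whether it is positive.
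\end{remark}

\begin{remark}
Multiplications by $x_1$ and $x_2$ are commuting symmetric operators on $\C[z,\bar z]\subseteq\HH_s$. Their pairs of strongly commuting selfadjoint extensions in $\HH_s$ are exactly the pairs of real and imaginary parts of members of $\Ext(N_s)$. So such pairs can also form any Polish space, and their existence admits no Borel criterion. In our examples both operators are bounded below by $1$, so each of them separately has its Krein and Friedrichs extensions.
\end{remark}

\begin{remark}
Our theorems concern extensions in a prescribed space. They do not exclude Borel criteria for subnormality itself; by the Riesz--Haviland theorem (see \cite{Sch17}), the moment functionals form a closed set. Nor can the operators in Theorem~\ref{A} be taken to be composition operators, since a formally normal composition operator is normal \cite{BJJS14}.
\end{remark}

\section{A negative solution to the normal completion problem}

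\begin{proof}[Proof of Theorem~\ref{Dthm}]
Let $s$ be a nondegenerate moment functional whose representing measures are all supported in $\varDelta$. Then $\|N_sp\|\ge\|p\|$ for all polynomials $p$. So $N_s^{-1}$ extends to a contractive suboperator $A_s$ of $\HH_s$, defined on the closure of the range of $N_s$.

\step{1}{The normal completions of $A_s$}
If $M\in\Ext(N_s)$, then by Proposition~\ref{corr} the spectrum of $M$ lies in $\varDelta$. So $M^{-1}$ is a normal contraction that extends $A_s$. Conversely, let $W$ be a normal completion of $A_s$. Its range contains all polynomials and is therefore dense. Since $W$ is normal, it is injective, and $W^{-1}$ is a normal extension of $N_s$. Thus $M\mapsto M^{-1}$ is a bijection of $\Ext(N_s)$ onto the set of normal completions of $A_s$.

This map is continuous, because $M^{-1}=\varphi(M)$ for any $\varphi\in C_0(\C)$ equal to $1/z$ on $\varDelta$. To see that its inverse is continuous, let $\varphi\in C_0(\C)$. The function given by $\widetilde\varphi(w)=\varphi(1/w)$ and $\widetilde\varphi(0)=0$ is continuous, and
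\[
\int\varphi\dd\mu_M=\langle\widetilde\varphi(M^{-1})1,1\rangle.
\]
On normal contractions the strong and strong$^*$ topologies coincide. Hence $\mu_M$ depends continuously on $M^{-1}$, and by Proposition~\ref{corr} so does $M$. The second assertion of the theorem now follows from Theorem~\ref{A}.

\step{2}{Completeness}
For each $n$, the triples $(P,AP,W)$ with $W$ normal, $\|W\|\le n$ and $WP=AP$ form a closed set, where $W$ carries the strong$^*$ topology. So the suboperators with a normal completion form a countable union of analytic sets, which is analytic.

Let $t\mapsto s_t$ be as in \eqref{red1}, and identify $\HH_{s_t}$ with $\ell^2$ as in the proof of Theorem~\ref{B}. Let $P_{t,n}$ be the orthogonal projection onto $\{(zp)(t)\colon\deg p\le n\}$. Both $P_{t,n}$ and $A_{s_t}P_{t,n}$ are continuous in $t$. As $n\to\infty$, they converge strongly to the two components of the pair that represents $A_{s_t}$. Hence $t\mapsto A_{s_t}$ is Borel. By Step 1, Proposition~\ref{corr} and \eqref{red1}, the suboperator $A_{s_t}$ has a normal completion if and only if $t\in\mathcal A$.
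\end{proof}

\begin{thebibliography}{99}

\bibitem{BT91} C. Berg and M. Thill, \emph{Rotation invariant moment problems}, Acta Math. \textbf{167} (1991), 207--227.

\bibitem{BC64} G. Biriuk and E. A. Coddington, \emph{Normal extensions of unbounded formally normal operators}, J. Math. Mech. \textbf{13} (1964), 617--637.

\bibitem{Boas} R. P. Boas, \emph{The Stieltjes moment problem for functions of bounded variation}, Bull. Amer. Math. Soc. \textbf{45} (1939), 399--404.

\bibitem{Bram} J. Bram, \emph{Subnormal operators}, Duke Math. J. \textbf{22} (1955), 75--94.

\bibitem{BJJS14} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, and J. Stochel, \emph{On unbounded composition operators in $L^2$-spaces}, Ann. Mat. Pura Appl. (4) \textbf{193} (2014), 663--688.

\bibitem{BJJS17} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, and J. Stochel, \emph{Subnormality of unbounded composition operators over one-circuit directed graphs: Exotic examples}, Adv. Math. \textbf{310} (2017), 484--556.

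\bibitem{BJJS26} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, and J. Stochel, \emph{Solutions to the ``moment property implies subnormality'' and injectivity problems for composition operators on one-circuit graphs}, arXiv:2609.31173.

\bibitem{Cod60} E. A. Coddington, \emph{Normal extensions of formally normal operators}, Pacific J. Math. \textbf{10} (1960), 1203--1209.

\bibitem{Cod65} E. A. Coddington, \emph{Formally normal operators having no normal extensions}, Canad. J. Math. \textbf{17} (1965), 1030--1040.

\bibitem{Cod73} E. A. Coddington, \emph{Extension theory of formally normal and symmetric subspaces}, Mem. Amer. Math. Soc. \textbf{134} (1973).

\bibitem{Fug83} B. Fuglede, \emph{The multidimensional moment problem}, Expo. Math. \textbf{1} (1983), 47--65.

\bibitem{Hal84} P. R. Halmos, \emph{Subnormal suboperators and the subdiscrete topology}, in: Anniversary Volume on Approximation Theory and Functional Analysis, Birkh\"auser, Basel, 1984, 49--65.

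\bibitem{Hay75} R. Haydon, \emph{A new proof that every Polish space is the extreme boundary of a simplex}, Bull. London Math. Soc. \textbf{7} (1975), 97--100.

\bibitem{JJS12} Z. J. Jab{\l}o\'nski, I. B. Jung, and J. Stochel, \emph{A non-hyponormal operator generating Stieltjes moment sequences}, J. Funct. Anal. \textbf{262} (2012), 3946--3980.

\bibitem{Kec95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Kil53} Y. Kilpi, \emph{\"Uber lineare normale Transformationen im Hilbertschen Raum}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{154} (1953).

\bibitem{Lam76} A. Lambert, \emph{Subnormality and weighted shifts}, J. London Math. Soc. (2) \textbf{14} (1976), 476--480.

\bibitem{Phe01} R. R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed., Lecture Notes in Mathematics 1757, Springer, 2001.

\bibitem{PS08} M. Putinar and K. Schm\"udgen, \emph{Multivariate determinateness}, Indiana Univ. Math. J. \textbf{57} (2008), 2931--2968.

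\bibitem{Sch85} K. Schm\"udgen, \emph{A formally normal operator having no normal extension}, Proc. Amer. Math. Soc. \textbf{95} (1985), 503--504.

\bibitem{Sch17} K. Schm\"udgen, \emph{The Moment Problem}, Graduate Texts in Mathematics 277, Springer, 2017.

\bibitem{Simon98} B. Simon, \emph{The classical moment problem as a self-adjoint finite difference operator}, Adv. Math. \textbf{137} (1998), 82--203.

\bibitem{SS89} J. Stochel and F. H. Szafraniec, \emph{On normal extensions of unbounded operators. II}, Acta Sci. Math. (Szeged) \textbf{53} (1989), 153--177.

\bibitem{Sz09} F. H. Szafraniec, \emph{Normals, subnormals and an open question}, arXiv:0906.5412.

\bibitem{Zag10} S. M. Zagorodnyuk, \emph{The two-dimensional moment problem in a strip}, arXiv:1005.1769.

\bibitem{Zag25} S. M. Zagorodnyuk, \emph{An analytical parameterization for all solutions of the two-dimensional moment problem under Carleman-type conditions}, arXiv:2508.10823.

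\end{thebibliography}
\end{document}
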